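\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\def\dd#1{{\,\mathrm{d}}#1}
\def\ve{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\title{A short probabilistic analysis of the\\
$(1+1)$-evolutionary algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang, Panholzer, Rolin, Tsai and Chen determined the expected
optimization time of the $(1+1)$-evolutionary algorithm on
\textsc{OneMax} up to an error $O(n^{-1}\log n)$, for every initial
state. We give a short and self-contained proof of their expansion.
The drift of the harmonic numbers is a finite series whose $k$-th
term is at most $n^{-k}$, and its first two terms are smooth
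functions of the parameters, even next to the optimum. The error
analysis is thereby reduced to Taylor's formula. The same idea gives
the limit laws.
\end{abstract}

\section{Introduction}

Evolutionary algorithms (EAs) look for the maximum of a fitness
function $f$ by alternating random variation and selection. The
simplest of them keeps one bit string and uses mutation only.

\begin{quote}
\textbf{Algorithm $(1+1)$-EA}
\begin{enumerate}
\item Draw $\mathbf{x}$ from the uniform distribution on $\{0,1\}^n$.
\item In each step, copy $\mathbf{x}$ to $\mathbf{y}$, complement the
bits of $\mathbf{y}$ independently with probability $p$, and move to
$\mathbf{y}$ unless $f(\mathbf{y})<f(\mathbf{x})$.
\end{enumerate}
\end{quote}

We take $p=\frac1n$ and the fitness function \textsc{OneMax},
$f(\mathbf{x})=x_1+\dots+x_n$. Let $X_n$ be the number of steps until
all bits are equal to one. The order $n\log n$ of $\E(X_n)$ goes back
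to M\"uhlenbein \cite{M92}. Garnier et al.\ \cite{GKS99} found the
linear term and a Gumbel limit law. Hwang et al.\ \cite{HPRTC}
supplied a rigorous error analysis and proved the much finer result
\begin{equation}\label{main}
    \E(X_n)=en\log n+c_1n+\tfrac12e\log n+c_2
    +O\left(n^{-1}\log n\right),
\end{equation}
where $c_1\approx-1.89254$ and $c_2\approx0.59790$ are given in
\eqref{c1c2} below. They derived \eqref{main} from an expansion that
holds uniformly over all initial states.

Other methods have been applied to the same problem, but we know of
none that reaches this precision. Some of them are listed below.
\begin{center}
\begin{tabular}{|l|l|c|}\hline
Authors & Method & Error in the mean\\ \hline\hline
Lehre and Witt \cite{LW} & variable drift & $O(n)$\\ \hline
Doerr and K\"otzing \cite{DK21} & fitness levels & $O(n)$\\ \hline
Gie{\ss}en and Witt \cite{GW18} & sum of inverse drifts
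    & $\tilde O(n^{2/3})$\\ \hline
Hwang and Witt \cite{HW19} & the same, with a correction
    & $O(1)$\\ \hline
\end{tabular}
\end{center}
Hwang and Witt \cite{HW19} also asked for a more elementary derivation
of \eqref{main}. We give one here, covering both the uniform expansion
and the expansion for a binomial initial state
\cite[Theorems 2 and 3]{HPRTC}.\footnote{Theorem numbers and
comparisons refer to the arXiv version of \cite{HPRTC}. The numerical
values of $c_1$ and $c_2$ are quoted from there, with the minus sign
of $c_1$ restored.}

As in \cite{HPRTC}, we substitute an approximation into the recurrence
for the mean and bound the defect. The approximation, the functions
$S_r$ and the Newton series \eqref{newton} for the harmonic numbers
come from that paper, and we use additive drift in the way
\cite{HW19} does. The difficulty is that the approximation has a
logarithmic singularity at the optimum, while the defect must be
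$O(n^{-2})$ in every state. Two observations remove it. Both rest on
the fact that \emph{gaining $k$ ones requires flipping at least $k$
zeros}.
\begin{itemize}
\item The $k$-th binomial moment of the gain, in a state with $m$
zeros, is at most $\binom mk n^{-k}$. The $k$-th term of the Newton
series has the denominator $\binom mk$. So if we take expectations
\emph{before} truncating the series, then $m$ cancels and the
remainder is $O(n^{-3})$ for all states at once.
\item The same denominators divide the first two moments exactly, term
by term. The quotients are smooth in $(\frac mn,\frac1n)$ up to the
boundary, so their Taylor expansions are automatically uniform.
\end{itemize}
The first observation replaces the splitting of the jump sizes at
$\sqrt m$ and the accompanying tail estimates in \cite{HPRTC}. The
second replaces the contour integrals and the renormalization from $n$
to $n+1$. In addition, one comparison lemma suffices instead of two,
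and the random initial state needs no local limit expansion, Stirling's
formula or Euler--Maclaurin summation. No result of \cite{HPRTC} is
assumed.

Section~\ref{sec:rec} sets up the recurrence, Section~\ref{sec:mom}
estimates two moments, and Section~\ref{sec:mean} states and proves
the expansions of the mean. Section~\ref{sec:LL}, which is not needed
for \eqref{main}, recovers the limit laws. The expansions of the
variance and the results on \textsc{LeadingOnes} in \cite{HPRTC} are
not treated.

\section{Recurrence and additive drift}\label{sec:rec}

Let $X_{n,m}$ be the optimization time from a string with $m$ zeros,
and let $\mu_{n,m}:=\E(X_{n,m})$. Throughout, $n$ is large and
\[
    p:=\frac1n,\qquad \alpha:=\frac mn,\qquad
    H_m:=\sum_{1\le r\le m}\frac1r,\qquad w^+:=\max\{w,0\}.
\]
All $O$-terms are uniform in $m$.

One mutation flips $U\sim\mathrm{Binom}(m;p)$ zeros and,
independently, $V\sim\mathrm{Binom}(n-m;p)$ ones. The number of zeros
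is therefore a Markov chain that moves from $m$ to $m-D$, where
$D:=(U-V)^+$. Since $D\le U$, we have
\begin{equation}\label{key}
    \E\binom Dk\le\E\binom Uk=\binom mk p^k\qquad(k\ge0).
\end{equation}
In particular, $\E(D^3)=O(\alpha)$ and $\PP(D=m)\le p^m$.

The \emph{drift} of a function $g$ on $\{0,\dots,n\}$ is
\[
    \LL g(m):=\E\bigl(g(m)-g(m-D)\bigr).
\]
The means $\mu_{n,m}$ are finite because $\PP(D\ge1)>0$ for $m\ge1$.
Conditioning on the first step shows that $\mu=\mu_{n,\cdot}$ satisfies
the recurrence $\LL\mu(m)=1$ for $1\le m\le n$, with $\mu(0)=0$. We
need the following form of the additive drift theorem of He and Yao
\cite{HY01}.

\begin{lmm}\label{lmm:drift}
If $g(0)=0$ and $|\LL g(m)-1|\le\ve<1$ for $1\le m\le n$, then
\[
    \frac{g(m)}{1+\ve}\le\mu_{n,m}\le\frac{g(m)}{1-\ve}
    \qquad(0\le m\le n).
\]
\end{lmm}
\begin{proof}
If $G(0)=0$ and $\LL G\ge0$, then $G\ge0$ by induction on $m$, since
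\[
    \PP(D\ge1)\,G(m)=\LL G(m)+\sum_{1\le\ell\le m}\PP(D=\ell)\,G(m-\ell).
\]
Apply this to $g-(1-\ve)\mu$ and to $(1+\ve)\mu-g$.
\end{proof}

\section{Asymptotics of the first two moments of $D$}\label{sec:mom}

Define the entire functions
\[
    S_r(x):=\sum_{i>j\ge0}(i-j)^r\,\frac{x^i(1-x)^j}{i!\,j!}
    \quad(r=0,1,2),\qquad
    T(x):=xS_1'(x)-S_0(x)-S_1(x).
\]
The terms with $i\le2$ show that $S_r(x)\ge x$ on $[0,1]$ and that
\begin{equation}\label{S-local}
    S_r(x)=x+\tfrac12(2^r+1)x^2+O(x^3)\qquad(x\to0).
\end{equation}
Thus $T(x)=O(x)$ and $S_2(x)-S_1(x)=O(x^2)$.

\begin{lmm}\label{lmm:mom}
We have
\begin{align}
    \frac{e\,\E(D)}{\alpha}
    &=\frac{S_1(\alpha)+pT(\alpha)}{\alpha}+O(p^2)
    &&(1\le m\le n),\label{mom1}\\
    \frac{e\,\E(D(D-1))}{\alpha(\alpha-p)}
    &=\frac{S_2(\alpha)-S_1(\alpha)}{\alpha^2}+O(p)
    &&(2\le m\le n).\label{mom2}
\end{align}
Consequently, $e\,\E(D^2)=S_2(\alpha)+O(p)$ for $2\le m\le n$.
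\end{lmm}
\begin{proof}
Write $y:=1-x$ and
\[
    \pi_{i,j}(x,t):=\frac{(1-t)^{1/t-i-j}}{i!\,j!}
    \prod_{0\le r<i}(x-rt)\prod_{0\le r<j}(y-rt),
\]
where $(1-t)^{1/t}=\exp(-1-\frac t2-\frac{t^2}3-\cdots)$. Then
$\PP(U=i,V=j)=\pi_{i,j}(\alpha,p)$ for all $i,j\ge0$. The left-hand
sides of \eqref{mom1} and \eqref{mom2} are thus $eA_1(\alpha,p)$ and
$eA_2(\alpha,p)$, where
\[
    A_1(x,t):=\sum_{i\ge j+1}(i-j)\frac{\pi_{i,j}(x,t)}{x},\qquad
    A_2(x,t):=\sum_{i\ge j+2}(i-j)(i-j-1)\frac{\pi_{i,j}(x,t)}{x(x-t)}.
\]
Since $i\ge1$ in the first sum and $i\ge2$ in the second, \emph{the
denominators cancel in every term}. For complex $|x|<2$ and
$|t|<\frac14$, each term is analytic and is $O(i^2b_ib_j)$, where
$b_i:=(\frac43)^i\prod_{0\le r<i}(3+\frac r4)/i!$. As
$b_{i+1}/b_i\to\frac13$, both series converge uniformly. Hence $A_1$
and $A_2$ are analytic there and can be differentiated termwise.
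Taylor's formula gives, uniformly for $0\le\alpha\le1$,
\[
    A_1(\alpha,p)=A_1(\alpha,0)+p\,\partial_tA_1(\alpha,0)+O(p^2),
    \qquad A_2(\alpha,p)=A_2(\alpha,0)+O(p).
\]

It remains to identify the coefficients, and by continuity we may
assume $0<x<1$. The numbers $\pi_{i,j}(x,0)=e^{-1}x^iy^j/(i!\,j!)$ form
the joint law of independent Poisson variables $I$ and $J$ with means
$x$ and $y$. With $W:=I-J$ we have $S_r(x)=e\,\E(W^r;W\ge1)$, which
gives the two leading terms.

For the derivative, differentiate $\log\pi_{i,j}$ at $t=0$, and use
$x+y=1$ and the Poisson identity $\E(IG(I))=x\,\E(G(I+1))$, together
with its analogue for $J$:
\begin{align*}
    x\,\partial_tA_1(x,0)
    &=\E\left(W^+\Bigl(-\frac12+I+J-\frac{I(I-1)}{2x}
      -\frac{J(J-1)}{2y}\Bigr)\right)\\
    &=-\tfrac x2\,\E\bigl((W+2)^+-2(W+1)^++W^+\bigr)\\
    &\qquad-\tfrac y2\,\E\bigl((W-2)^+-2(W-1)^++W^+\bigr)\\
    &=-\tfrac x2\,\PP(W=-1)-\tfrac y2\,\PP(W=1)=-y\,\PP(W=1).
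\end{align*}
The last step holds because $x\,\PP(W=-1)$ and $y\,\PP(W=1)$ both equal
$e^{-1}\sum_{j\ge0}\frac{(xy)^{j+1}}{j!\,(j+1)!}$. On the other hand,
the Poisson identity and termwise differentiation give, respectively,
\begin{align*}
    e^{-1}S_1(x)&=\E(I-J;W\ge1)=x\,\PP(W\ge0)-y\,\PP(W\ge2),\\
    e^{-1}S_1'(x)&=\E\bigl((W+1)^+-(W-1)^+\bigr)=\PP(W\ge0)+\PP(W\ge1).
\end{align*}
Together with $e^{-1}S_0(x)=\PP(W\ge1)$, these show that
$e^{-1}T(x)=-y\,\PP(W=1)$ as well.
\end{proof}

\section{Asymptotics of the expected values}\label{sec:mean}

Define $\phi_1$ and $\phi_2$ by $\phi_1(0)=0$, $\phi_2(0)=\frac12$ and
\begin{equation}\label{phi}
    \phi_1'=\frac1{S_1}-\frac1x,\qquad
    \phi_2'=-\frac{S_2S_1'}{2S_1^3}+\frac{S_0}{S_1^2}+\frac1{2S_1}
    +\frac1{2x^2}-\frac1x.
\end{equation}
By \eqref{S-local}, as $x\to0$,
\[
    \frac1{S_1}=\frac1x-\frac32+O(x),\qquad
    \frac{S_0}{S_1^2}=\frac1x+O(1),\qquad
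    \frac{S_2S_1'}{2S_1^3}=\frac1{2x^2}+\frac1{2x}+O(1).
\]
The poles in \eqref{phi} therefore cancel. So $\phi_1$ and $\phi_2$ are
analytic on $[0,1]$, and $\phi_1'(0)=-\frac32$.

\begin{thm}[{\cite[Theorem 2]{HPRTC}}]\label{thm:fixed}
Uniformly for $1\le m\le n$,
\[
    \frac{\E(X_{n,m})}{en}=H_m+\phi_1(\alpha)
    +\frac{H_m-\phi_1(\alpha)+2\phi_2(\alpha)+2\alpha\phi_1'(\alpha)}{2n}
    +O\left(n^{-2}H_m\right).
\]
\end{thm}

More generally than in the Introduction, let $X_n$ now be the
optimization time when the initial bits are independent and each is
zero with a fixed probability $\rho\in(0,1)$. Let $\gamma$ be Euler's
constant.

\begin{thm}[{\cite[Theorem 3]{HPRTC}}]\label{thm:random}
As $n\to\infty$,
\begin{align*}
    \frac{\E(X_n)}{en}&=\log\rho n+\gamma+\phi_1(\rho)\\
    &\quad+\frac{\log\rho n+\gamma+1-\phi_1(\rho)+2\rho\phi_1'(\rho)
    +\rho(1-\rho)\phi_1''(\rho)+2\phi_2(\rho)}{2n}
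    +O\left(\frac{\log n}{n^2}\right).
\end{align*}
\end{thm}

The case $\rho=\frac12$ is \eqref{main}, with
\begin{equation}\label{c1c2}
\begin{split}
    c_1&=e\left(\gamma-\log2+\phi_1(\tfrac12)\right),\\
    c_2&=\frac e2\left(\gamma-\log2-\phi_1(\tfrac12)+2\phi_2(\tfrac12)
    +\frac1{S_1(\frac12)}-\frac{S_1'(\frac12)}{4S_1(\frac12)^2}\right).
\end{split}
\end{equation}

\subsection{The drift of harmonic numbers and smooth functions}

\begin{lmm}\label{lmm:L}
Fix a constant $b$ and $\phi\in C^3[0,1]$. Let
$g(m):=bH_m+\phi(\frac mn)$ and $u(x):=\frac bx+\phi'(x)$. Then, for
$2\le m\le n$,
\[
    en\,\LL g(m)=S_1u+p\left(Tu-\frac{S_2u'}2-\frac{bS_1}{2\alpha^2}\right)
    +O(p^2),
\]
where all functions are evaluated at $\alpha$. The coefficient of $p$
is bounded.
\end{lmm}
\begin{proof}
The backward differences of the harmonic numbers are
$\nabla^kH_m=(-1)^{k-1}/\bigl(k\binom mk\bigr)$ for $1\le k\le m$.
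Expanding $H_{m-\ell}=(1-\nabla)^\ell H_m$ gives the Newton series
\begin{equation}\label{newton}
    H_m-H_{m-\ell}=\sum_{1\le k\le m}\frac1k\cdot
    \frac{\binom\ell k}{\binom mk}\qquad(0\le\ell\le m).
\end{equation}
Put $\ell=D$ and take expectations. By \eqref{key}, the $k$-th term
lies between $0$ and $p^k/k$, so
\[
    \E(H_m-H_{m-D})=\frac{\E(D)}m+\frac{\E(D(D-1))}{2m(m-1)}+O(p^3).
\]
Taylor's formula and $\E(D^3)=O(1)$ give
\[
    \E\bigl(\phi(\alpha)-\phi(\alpha-pD)\bigr)
    =p\phi'(\alpha)\E(D)-\tfrac12p^2\phi''(\alpha)\E(D^2)+O(p^3).
\]
Hence
\[
    n\,\LL g(m)=u(\alpha)\E(D)+\frac p2\left(
    b\,\frac{\E(D(D-1))}{\alpha(\alpha-p)}-\phi''(\alpha)\E(D^2)\right)
    +O(p^2).
\]
Since $\alpha u(\alpha)$ is bounded, Lemma~\ref{lmm:mom} turns this into
\[
    en\,\LL g(m)=S_1u+p\left(Tu+\frac{b(S_2-S_1)}{2\alpha^2}
    -\frac{S_2\phi''}2\right)+O(p^2).
\]
Each of the three terms in parentheses is bounded. Substituting
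$\phi''=u'+b/\alpha^2$ gives the stated form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Let $\psi:=\phi_2+x\phi_1'-\frac12\phi_1$. The approximation in the
theorem is $F:=F_0+pF_1$, where
\[
    F_0(m):=H_m+\phi_1(\alpha),\qquad F_1(m):=\tfrac12H_m+\psi(\alpha).
\]
Lemma~\ref{lmm:L} applies to both parts. By \eqref{phi}, the
corresponding functions $u$ are $u_0=1/S_1$ and
\[
    u_1=\frac1{2x}+\phi_2'+\frac{\phi_1'}2+x\phi_1''
    =-\frac T{S_1^2}-\frac{S_2S_1'}{2S_1^3}+\frac1{2x^2}.
\]
Thus $S_1u_0=1$ and
$S_1u_1+Tu_0-\frac12S_2u_0'-\frac{S_1}{2x^2}=0$. The terms of order $p$
cancel, and
\[
    en\,\LL F(m)=1+O(p^2)\qquad(2\le m\le n).
\]

Now put $g(m):=enF(m)$ for $m\ge1$ and $g(0):=0$. Since
$enF(0)=\frac e2$ and $\PP(D=m)\le p^m$,
\[
    \LL g(m)=en\,\LL F(m)+\tfrac e2\,\PP(D=m)=1+O(p^2)
    \qquad(2\le m\le n).
\]
For $m=1$, the values $\phi_1'(0)=-\frac32$ and $\psi(0)=\frac12$ give
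$F(1)=1-\frac p2+O(p^2)$, so
\[
    \LL g(1)=p(1-p)^{n-1}\cdot enF(1)
    =\left(1+\tfrac p2+O(p^2)\right)\left(1-\tfrac p2+O(p^2)\right)
    =1+O(p^2).
\]
Lemma~\ref{lmm:drift} now yields $\mu_{n,m}=enF(m)(1+O(p^2))$ for
$1\le m\le n$. As $F(m)=O(H_m)$, this is the theorem. \qed

\medskip
The proof also explains the formulas. The terms of order $1$ and $p$ in
Lemma~\ref{lmm:L} dictate $u_0$ and $u_1$, and the state $m=1$ dictates
$\phi_2(0)$.

\subsection{Proof of Theorem~\ref{thm:random}}

The initial number of zeros is $M\sim\mathrm{Binom}(n;\rho)$. Since
$\PP(M=0)$ is exponentially small, Theorem~\ref{thm:fixed} gives
$\E(X_n)/(en)=\E(F(M))+O(n^{-2}\log n)$.

From $H_m=\int_0^1\frac{1-(1-t)^m}t\dd t$ and
$\E((1-t)^M)=(1-\rho t)^n$ we obtain
\begin{align*}
    \E(H_M)=\int_0^\rho\frac{1-(1-t)^n}t\dd t
    &=H_n+\log\rho+O\bigl((1-\rho)^n\bigr)\\
    &=\log\rho n+\gamma+\frac1{2n}+O(n^{-2}).
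\end{align*}
The variable $M/n$ has mean $\rho$ and variance $\rho(1-\rho)/n$, and
its third and fourth central moments are $O(n^{-2})$. For
$\phi\in C^4[0,1]$, Taylor's formula therefore gives Voronovskaya's
classical estimate
\[
    \E\bigl(\phi(M/n)\bigr)
    =\phi(\rho)+\frac{\rho(1-\rho)}{2n}\,\phi''(\rho)+O(n^{-2}).
\]
Inserting these estimates, with $\phi=\phi_1$ and $\phi=\psi$, into
$F(M)=(1+\frac p2)H_M+\phi_1(\frac Mn)+p\psi(\frac Mn)$ proves the
theorem. \qed

\section{Limit laws}\label{sec:LL}

The cancellation of $\binom mk$ works equally well for the moment
generating function. For real $|s|<1$, let
\[
    \Psi_s(m):=e^{s\phi_1(\alpha)}
    \prod_{1\le r\le m}\Bigl(1-\frac sr\Bigr)^{-1}.
\]
The next statement is \cite[Proposition 1]{HPRTC} for real $s$. We
combine \eqref{key} with the exponential martingale method of drift
analysis; see \cite{H82,LW}.

\begin{prop}\label{prop:mgf}
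Fix $\ve\in(0,1)$. Uniformly for real $|s|\le1-\ve$ and $1\le m\le n$,
\[
    \E\bigl(e^{sX_{n,m}/(en)}\bigr)
    =\Psi_s(m)\left(1+O\left(n^{-1}H_m\right)\right).
\]
\end{prop}
\begin{proof}
First let $|s|<1$ be arbitrary. Write $\Psi_s(m-D)/\Psi_s(m)=QR$, where
\begin{align*}
    Q&:=e^{s(\phi_1(\alpha-pD)-\phi_1(\alpha))}
    =1-sp\phi_1'(\alpha)D+O(p^2D^2),\\
    R&:=\prod_{m-D<r\le m}\Bigl(1-\frac sr\Bigr)
    =\sum_{0\le k\le m}(-1)^k\binom sk\frac{\binom Dk}{\binom mk};
\end{align*}
the last equality is the Chu--Vandermonde identity. Since
$|\binom sk|\le1$, \eqref{key} gives $\E(R)=1-s\,\E(D)/m+O(p^2)$.
Moreover $Q-1=O(pD)$ and
\[
    |R-1|\le\prod_{m-D<r\le m}\Bigl(1+\frac1r\Bigr)-1
    =\frac D{m-D+1}\le\frac{D^2}m,
\]
so $\E|(Q-1)(R-1)|=O(p\,\E(D^3)/m)=O(p^2)$. By \eqref{phi} and
\eqref{mom1},
\[
    \E(QR)=1-\frac{sp\,\E(D)}{S_1(\alpha)}+O(p^2)=1-\frac{sp}e+O(p^2).
\]
Hence there is an absolute constant $C$ such that, for $|s|<1$ and
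$1\le m\le n$,
\[
    e^{-(s+Cp)p/e}\le\frac{\E(\Psi_s(m-D))}{\Psi_s(m)}\le e^{-(s-Cp)p/e}.
\]

Now let $|s|\le1-\ve$, and put $\theta:=sp/e$ and $\tau:=X_{n,m}$. Let
$M_t$ be the number of zeros after $t$ steps. The process
$e^{\theta\min\{t,\tau\}}\Psi_{s\pm Cp}(M_t)$ is a supermartingale for
the sign $+$ and a submartingale for the sign $-$. Both converge to
$e^{\theta\tau}$. Fatou's lemma gives
$\E(e^{\theta\tau})\le\Psi_{s+Cp}(m)<\infty$, and dominated convergence
then gives $\E(e^{\theta\tau})\ge\Psi_{s-Cp}(m)$. The result follows
because $\partial_s\log\Psi_s(m)=O(H_m)$ for $|s|\le1-\frac\ve2$.
\end{proof}

\begin{cor}[{\cite[Theorems 1, 6 and 7]{HPRTC}, limit laws}]
Let $n\to\infty$. For fixed $m$, $X_{n,m}/(en)$ converges in
distribution to a sum of independent exponential variables with rates
$1,\dots,m$. If $m\to\infty$ with $m\le n$, then
\[
    \frac{X_{n,m}}{en}-\log m-\phi_1(\alpha)\qquad\text{and}\qquad
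    \frac{X_n}{en}-\log\rho n-\phi_1(\rho)
\]
both converge to the Gumbel law with distribution function
$e^{-e^{-x}}$.
\end{cor}
\begin{proof}
Convergence of moment generating functions on a real neighborhood of
$0$ to that of a given law implies convergence in distribution to that
law \cite{C42}. For fixed $m$ we have
$\Psi_s(m)\to\prod_{r\le m}(1-s/r)^{-1}$. For $m\to\infty$ we have
$m^{-s}\prod_{r\le m}(1-s/r)^{-1}\to\Gamma(1-s)$, the moment generating
function of the Gumbel law. Proposition~\ref{prop:mgf} thus proves both
statements on $X_{n,m}$. The second holds along every sequence
$m\to\infty$, hence uniformly for $\frac12\rho n\le m\le n$. The
statement on $X_n$ follows by conditioning on $M$, since $M/n\to\rho$
in probability.
\end{proof}

\end{document}
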